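# Randomization and larger recourse budgets for online independent set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyar, Favrholdt, Kotrbčík and Larsen proved that online Independent Set has deterministic competitive ratio $3\sqrt3/2\approx2.598$ when each vertex may be accepted once and then rejected once. We break this barrier with a randomized $1.817$-competitive algorithm, and prove that no randomized algorithm beats $3/2$. We then allow each vertex to change status $k$ times. We determine the deterministic ratio exactly for every $k\ge2$, and show that the randomized ratio is $1+(3/8+o(1))\ln k/k$. The last result also closes a logarithmic gap for online set packing.

## 1. Model, previous work and results

Vertices $v_1,\dots,v_n$ arrive one at a time, each with a positive weight $w(v_t)$ and its edges to earlier vertices. The length $n$ is unknown. After the $t$-th arrival the algorithm holds an independent set $S_t\subseteq\{v_1,\dots,v_t\}$, with $S_0=\emptyset$.

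A vertex *changes* whenever it enters or leaves the held set. An algorithm has *budget $k$* if, in every execution, each vertex changes at most $k$ times. Budget 2 is the Late Accept/Reject model of [4].

Let $\mathrm{opt}_t$ be the maximum weight of an independent set at time $t$. An algorithm is *$c$-competitive* if, for some constant $\alpha\ge0$, every fixed input satisfies
$$\mathrm{opt}_n\le c\,\mathbb E\,w(S_n)+\alpha .$$
It is *strictly* $c$-competitive if $\alpha=0$. Thus the adversary is oblivious. As in [4], running time is unrestricted. Let $D_k$ and $R_k$ be the optimal deterministic and randomized ratios with budget $k$ on **unweighted** graphs. We write $x^+=\max(x,0)$.

### Previous results

- Boyar, Favrholdt, Kotrbčík and Larsen [4] proved $D_2=3\sqrt3/2$. They treat only deterministic algorithms. We know of no better upper bound on $R_2$.
- Avitabile, Mathieu and Parkinson [2] gave a $(1+O(\log k/k))$-competitive algorithm for online set packing with budget $k$, and a randomized lower bound of $1+1/(9k-1)$. We quote these bounds from [1].
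- Angelopoulos, Dürr and Jin [1] studied the special case of unweighted matching. Their results include the upper bound $(k-1)^{(k-1)/(k-2)}/(k-2)$ for even $k\ge4$ and the deterministic lower bound $1+1/(k-1)$.
- Liu and Toole-Charignon [7] obtained ratio $t$ for Independent Set with *amortized* recourse $t/(t-1)$. That guarantee does not limit the changes of an individual vertex.

### New results

**Theorem 1.** In the Late Accept/Reject model,
$$\frac32\;\le\;R_2\;\le\;\frac{1728}{833}\ln\frac{12}{5}\;<\;1.817 .$$
The lower bound holds on bipartite graphs.

**Theorem 2.** For every even $k\ge2$,
$$D_k=D_{k+1}=\frac{(k+1)^{1+1/k}}{k}.$$
The lower bound holds on complete bipartite graphs.

**Theorem 3.** As $k\to\infty$,
$$1+\frac{3\ln k}{8k}-O\!\Big(\frac{\ln\ln k}{k}\Big)\;\le\;R_k\;\le\;1+\frac{3\ln k}{8k}+O\!\Big(\frac1k\Big).$$
The same bounds hold for online set packing.

The value of $D_2$ in Theorem 2 is the main theorem of [4]. Since $D_k=1+(1+o(1))\ln k/k$, randomization asymptotically reduces the excess over 1 by a factor of exactly $8/3$. We do not determine the exact value of $R_2$.

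All our upper bounds are strict and hold for arbitrary positive weights. Their proofs use only two facts: subsets of feasible sets are feasible, and the feasibility of a set is known and fixed once its elements have arrived. They therefore apply to every such set system, including weighted set packing and weighted matching.

## 2. The deterministic ratio

Let $k$ be even. Call a vertex *spent* if it has changed $k$ times. A spent vertex is not held. To *synchronize* with an independent set $X$ means to replace the held set by the unspent vertices of $X$. This operation always respects the budget.

Synchronizing with the optimum at geometric thresholds is the idea of [2]. The observation that spent elements must be old is used in [1].

### Upper bound in Theorem 2

Put $r=(k+1)^{1/k}$. Synchronize with an optimal set at time 1, and again whenever the optimum is at least $r$ times its value at the previous synchronization. Let $t_1<t_2<\cdots$ be these times.

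A vertex that is spent before synchronization $i$ changed in $k$ earlier synchronizations. Hence $i>k$, and the vertex arrived by time $t_{i-k}$. The spent vertices of the optimal set at time $t_i$ thus form an independent set that already existed at time $t_{i-k}$. Their weight is at most $\mathrm{opt}_{t_{i-k}}\le r^{-k}\mathrm{opt}_{t_i}$.

Until the next synchronization, the algorithm therefore holds weight at least $(1-r^{-k})\mathrm{opt}_{t_i}$, while the optimum is below $r\,\mathrm{opt}_{t_i}$. The ratio is at most $r/(1-r^{-k})=(k+1)^{1+1/k}/k$. ∎

### Lower bound in Theorem 2

Let $k=2m$, and consider a deterministic $c$-competitive algorithm with budget $k+1$. The adversary builds a complete bipartite graph with sides 0 and 1. (This adversary is used for amortized recourse in [7].)

It first presents $n_0>\alpha$ vertices on side 0. From then on the held set is nonempty and lies in one side. The adversary always puts the next vertex on the other side.

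Divide the times $t\ge n_0$ into maximal phases $j=0,1,\dots$ during which the held set lies in side $j\bmod2$. Throughout phase $j$ this side is a fixed set $B_j$, of size $n_j$. Each phase ends, since otherwise the optimum would grow without bound while the algorithm holds at most $n_j$ vertices. Also $B_j\subsetneq B_{j+2}$, so $n_j\to\infty$.

Let $A_j\subseteq B_j$ be the last set held in phase $j$. At that moment the other side has $n_{j+1}-1$ vertices, so
$$n_{j+1}\le c|A_j|+\alpha+1. \tag{1}$$

No vertex of $A_j$ is held in phase $j+1$. Belonging to $m+1$ of the sets $A_j$ would therefore require $k+2$ changes. So a vertex lying in exactly $l$ of $B_0,\dots,B_J$ lies in at most $\min(l,m)$ of $A_0,\dots,A_J$. It lies in exactly $\min(l,m)$ of $B_{J-k+1},\dots,B_J$. With $\sigma_J=n_0+\dots+n_J$, this gives, for $J\ge k$,
$$\sum_{j\le J}|A_j|\le\sigma_J-\sigma_{J-k}.$$
Summing (1),
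$$\sigma_{J+1}\le c(\sigma_J-\sigma_{J-k})+n_0+(\alpha+1)(J+1).$$

The last two terms are $o(\sigma_J)$. Hence $\lambda=\limsup\sigma_{J+1}/\sigma_J$ lies in $[1,c]$, and $\liminf\sigma_{J-k}/\sigma_J\ge\lambda^{-k}$. Dividing by $\sigma_J$ gives $\lambda\le c(1-\lambda^{-k})$. Therefore
$$\frac1c\le\max_{0\le z\le1}\,(z-z^{k+1})=\frac{k}{(k+1)^{1+1/k}}.$$
Since $D_{k+1}\le D_k$, Theorem 2 follows. ∎

## 3. Randomized algorithms

Throughout this section $k$ is even. For odd $k$, Theorem 3 follows by using budget $k-1$.

### 3.1 Making the optimum grow continuously

For real $\tau\in[0,n]$, define
$$w_\tau(v_i)=w(v_i)\min\{1,(\tau-i+1)^+\}.$$
Let $f(\tau)$ be the maximum $w_\tau$-weight of an independent set. Then $f$ is continuous and nondecreasing, $f(0)=0$, and $f(t)=\mathrm{opt}_t$ for integers $t$.

For $u\le\ln\mathrm{opt}_n$, let $\tau(u)$ be the least $\tau$ with $f(\tau)=e^u$. Choose, by a fixed rule, an independent set $O_u$ among the first $\lceil\tau(u)\rceil$ vertices with $w_{\tau(u)}(O_u)=e^u$.

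Draw $\theta$ uniformly from $(0,1]$ and set
$$V_u=\{v_i:i-1+\theta\le\tau(u)\},\qquad X_u=O_u\cap V_u .$$
The sets $V_u$ increase with $u$, and $w(v)\Pr(v\in V_u)=w_{\tau(u)}(v)$. So for $u'<u$,
$$\mathbb E_\theta\,w(X_u\setminus V_{u'})=w_{\tau(u)}(O_u)-w_{\tau(u')}(O_u)\ge e^u-e^{u'}. \tag{2}$$

Fix $\delta>0$, draw an independent uniform $\phi\in[0,1)$, and put $u_j=(j+\phi)\delta$ for $j\in\mathbb Z$. Such random offsets are a standard device; see [5].

Each of our two algorithms retains a set of indices $j$, chosen independently of $\theta$ and $\phi$. When $v_t$ arrives, it synchronizes with $X_{u_j}$, in increasing order, for every retained $j$ with $t-1<\tau(u_j)\le t$. All intermediate changes count against the budget. This is an online procedure. Only finitely many synchronizations matter, because $X_u=\emptyset$ when $\tau(u)<\theta$.

Let $J$ be the largest integer with $u_J\le\ln\mathrm{opt}_n$. The difference $\ln\mathrm{opt}_n-u_J$ is uniform on $[0,\delta)$.

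### 3.2 Upper bound in Theorem 1

Retain every index. A vertex outside $V_{u_{J-k}}$ changes at most $k-1$ times before synchronization $J$. Hence $S_n\supseteq X_{u_J}\setminus V_{u_{J-k}}$, and (2) gives
$$\mathbb E\,w(S_n)\ge(1-e^{-k\delta})\,\mathbb E\,e^{u_J}=(1-e^{-k\delta})\,\frac{1-e^{-\delta}}{\delta}\,\mathrm{opt}_n .$$
For $k=2$ and $\delta=\ln(12/5)$, we have $(1-e^{-2\delta})(1-e^{-\delta})=833/1728$. ∎

### 3.3 Upper bound in Theorem 3

With equally spaced thresholds, an input can make a vertex change at every synchronization. Randomly omitting thresholds prevents this.

Let $\delta=\ln k/(2k)$ and $L=2k-\lceil k^{2/3}\rceil$. Draw independent fair bits $\beta_j$, and omit index $j$ exactly when $(\beta_j,\beta_{j+1})=(1,0)$. Each index is omitted with probability $1/4$, and two consecutive indices are never both omitted. So $j,j+1$ are successive retained indices with probability $1/2$, and $j,j+2$ are successive retained indices with probability $1/4$.

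Condition on $\theta$ and $\phi$, and fix a vertex $v\notin V_{u_{J-L}}$. Put $x_j=\mathbf 1[v\in X_{u_j}]$ for $j\le J$, and $x_j=x_J$ for $j>J$. Note that $x_j=0$ for $j\le J-L$.

Let $F_v$ be the number of changes of value in the retained subsequence of $(x_j)$. If $F_v<k$, then $v$ is never spent, so it is held after synchronization $j$ exactly when $x_j=1$. Moreover,
$$\begin{aligned}
\mathbb E F_v&=\tfrac12\sum_j|x_{j+1}-x_j|+\tfrac14\sum_j|x_{j+2}-x_j|\\
&=\tfrac14\sum_j\big(|x_{j+1}-x_j|+|x_{j+2}-x_{j+1}|+|x_{j+2}-x_j|\big)\le\frac{L+1}2 .
\end{aligned}$$
Indeed, each bracket is at most 2, and it vanishes unless $J-L-1\le j\le J-1$.

We use McDiarmid's inequality [8]: if a function of $l$ independent variables changes by at most $a$ when one variable is altered, then it exceeds its mean by $z>0$ or more with probability at most $\exp(-2z^2/(la^2))$. Here $F_v$ depends on at most $L+3$ bits, and altering one bit changes it by at most 3. Since $k-(L+1)/2\ge(k^{2/3}-1)/2$,
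$$\Pr(F_v\ge k)\le e^{-\Omega(k^{1/3})}.$$

Let $J'\in\{J-1,J\}$ be the last retained index not exceeding $J$. The algorithm ends up holding every $v\in X_{u_{J'}}\setminus V_{u_{J-L}}$ with $F_v<k$. The set $X_{u_{J-1}}\cup X_{u_J}$ does not depend on the bits and has weight at most $2\,\mathrm{opt}_n$. Hence, by (2),
$$\mathbb E\,w(S_n)\ge\mathbb E\,e^{u_{J'}}-\big(e^{-L\delta}+2e^{-\Omega(k^{1/3})}\big)\mathrm{opt}_n .$$

Finally, $\mathbb E[\ln\mathrm{opt}_n-u_{J'}]=\delta/2+\delta/4$ and $e^{-L\delta}=O(1/k)$. Using $e^{-x}\ge1-x$,
$$\mathbb E\,w(S_n)\ge\Big(1-\frac{3\ln k}{8k}-O(1/k)\Big)\mathrm{opt}_n. \qquad ∎$$

## 4. The lower bound $R_2\ge3/2$

The following lemma lets us use weights in both randomized lower bounds.

**Lemma 4.** Suppose a randomized algorithm with budget $k$ is $c$-competitive on unweighted graphs. For all $n$ and $\varepsilon>0$, there is a randomized algorithm with budget $k$ such that, on weighted graphs with at most $n$ vertices,
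$$\mathrm{opt}_t\le c\,\mathbb E\,w(S_t)+\varepsilon\quad\text{for all }t.$$
The same holds within the class of bipartite graphs.

*Proof.* Replace each arriving vertex $v$ by $\lceil Bw(v)\rceil$ pairwise nonadjacent copies, joining copies of adjacent vertices. Feed them to the given algorithm, and let $S'_t$ be its set after the $t$-th group. Privately choose one uniformly random copy of each $v$, and hold $v$ exactly when that copy is in $S'_t$.

This respects independence and the budget, and the replacement preserves bipartiteness. If $h$ copies of $v$ are held, the expected contribution of $v$ is $hw(v)/\lceil Bw(v)\rceil\ge(h-1)/B$. Thus
$$B\,\mathrm{opt}_t\le c\,\mathbb E|S'_t|+\alpha\le cB\,\mathbb E\,w(S_t)+cn+\alpha .$$
Take $B$ large. ∎

Now assume that some algorithm with budget 2 is $c$-competitive on bipartite graphs. Our input repeatedly merges bipartite components, an idea familiar from online colouring lower bounds [3, 6]. The relative orientations of the components are random. Accepting newer vertices then destroys an older held vertex with probability about $1/2$.

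### 4.1 The input

Fix $q\in(0,1)$ and positive integers $T,M$. Take a complete $M$-ary tree whose leaves have height 0 and whose root has height $T$.

Each node of height $s$ carries two graph vertices, each of weight $(1-q)q^{-s}/M^{T-s}$. Independently at each node, colour one of the two vertices $+$ and the other $-$, uniformly at random. Two vertices are adjacent exactly when they have opposite colours and their nodes are equal or one is an ancestor of the other.

In *round* $t=0,\dots,T$, present the vertices of height $t$ in a fixed order. The colours are not shown. After round $t$, the $+$ vertices form an independent set of weight $q^{-t}(1-q^{t+1})$.

Run the algorithm of Lemma 4 with $\varepsilon=1/M$, and choose an independent uniformly random leaf. Let $I_s^+$ be the set of rounds after which the algorithm holds the $+$ vertex of the leaf's height-$s$ ancestor. Define $I_s^-$ likewise, and put $I_s=I_s^+\cup I_s^-$. Call $(I_s^+,I_s^-)_{0\le s\le T}$ the *trace*. Its history up to round $t$ and its part above height $t$ are
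$$H_t=\big(I_s^+\cap[0,t],\,I_s^-\cap[0,t]\big)_{s\le t},\qquad U_t=(I_s^+,I_s^-)_{s>t}.$$
Let $\bar H_t$ be $H_t$ with the colours exchanged.

**Lemma 5.** There is a distribution on traces with the following properties.

1. Each $I_s^\pm$ is a possibly empty interval of $\{s,\dots,T\}$, and $I_s^+\cap I_{s'}^-=\emptyset$ for all $s,s'$.
2. For each $t<T$, the pairs $(H_t,U_t)$ and $(\bar H_t,U_t)$ have the same distribution.
3. For each $u\le T$, $\ \sum_{s\le u}(1-q)q^{u-s}\Pr(u\in I_s)\ge(1-q^{u+1})/c$.

*Proof.* For every $M$, property 1 follows from the budget and from independence of the held set. Property 3 holds up to an error $1/M$, since its left side is $q^u$ times the expected weight held after round $u$.

For property 2, fix a node of height $t+1$ and one leaf in the subtree of each of its $M$ children. These leaves have histories $H^{(1)},\dots,H^{(M)}$ and a common $U_t$.

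Condition on the algorithm's randomness, and on the colouring up to reversal of all colours within each of the $M$ subtrees. These $M$ reversals are independent fair bits, and they do not affect the input through round $t$. The $i$-th reversal exchanges $H^{(i)}$ with $\bar H^{(i)}$ and leaves the other histories unchanged.

For a fixed history $h$, the variables $Y_i=\mathbf 1[H^{(i)}=h]-\mathbf 1[\bar H^{(i)}=h]$ are therefore conditionally independent, with mean zero and $|Y_i|\le1$. For any value $\omega$ of $U_t$,
$$\Big|\mathbb E\Big[\mathbf 1[U_t=\omega]\,\frac1M\sum_iY_i\Big]\Big|\le\mathbb E\Big|\frac1M\sum_iY_i\Big|\le M^{-1/2}.$$
Averaging over the node and the leaves shows that corresponding point probabilities in property 2 differ by at most $M^{-1/2}$.

The set of possible traces is finite and independent of $M$. Any subsequential limit of the distributions as $M\to\infty$ has all three properties. ∎

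From now on we work with this distribution.

### 4.2 Cells

For a round $u$, define
$$\operatorname{top}(u)=\max\{s:I_s\cap[0,u]\neq\emptyset\},\qquad b(u)=u-\operatorname{top}(u)\ge0,$$
where $\max\emptyset=-1$. Let $\nu(t)=\min\bigcup_{s>t}I_s$, where $\min\emptyset=\infty$. Then $\nu(t)>t$, and $\nu(t)\le u$ if and only if $\operatorname{top}(u)>t$.

Fix a height $s$. Define
$$t_1=\min I_s,\qquad t_{i+1}=\min\{u\in I_s:u\ge\nu(t_i)\},$$
for as long as these sets are nonempty. The *cells* $[t_i,\nu(t_i))$ are disjoint and cover $I_s$.

If $\nu(t_i)<\infty$, put $\xi_i=1$ when the trace holds different colours in rounds $t_i$ and $\nu(t_i)$, and $\xi_i=0$ otherwise. If $\xi_i=1$, property 1 shows that the height-$s$ vertex held in round $t_i$ is never held from round $\nu(t_i)$ on. The trace has only two vertices of height $s$, so **no cell follows the second 1** in $\xi_1,\xi_2,\dots$.

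Let $N$ be the position of the second 1 in an infinite sequence of independent fair bits, so that $\Pr(N=j)=(j-1)2^{-j}$. Put $Z=9\cdot2^{-N}$. Summing the series gives
$$\mathbb EZ=1,\qquad\mathbb E[NZ]=\tfrac83,\qquad\Delta:=\mathbb E[Z\ln Z]=\ln9-\tfrac83\ln2<0.35. \tag{3}$$

**Lemma 6.** For each $s$, after adding independent randomness, there are positive random variables $Z_{s,u}$, $0\le u\le T$, such that:

(a) conditionally on $b(u)$, the variable $Z_{s,u}$ has the distribution of $Z$;

(b) $Z_{s,u}$ is constant as $u$ ranges over a cell of height $s$, and the sum of these constants over all such cells has expectation at most $8/3$.

*Proof.* Fix $i$, $t<T$ and a string $\gamma\in\{0,1\}^{i-1}$. The event $\{t_i=t,\ (\xi_1,\dots,\xi_{i-1})=\gamma\}$ is determined by $H_t$ and is unchanged when the colours of $H_t$ are exchanged. On this event, the colour held in round $t$ is determined by $H_t$. The round $\nu(t)$ and the colour held in it are determined by $U_t$. So property 2 implies:

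> $(*)$ The bit $\xi_i$ is fair conditionally on $t_i=t$, on $\xi_1,\dots,\xi_{i-1}$, and on any event determined by $U_t$ that implies $\nu(t)<\infty$.

Take fresh independent fair bits $\zeta_1,\zeta_2,\dots$. Whenever $\xi_1,\dots,\xi_{i-1}$ are defined, let $N_i$ be the position of the second 1 in
$$\xi_1,\dots,\xi_{i-1},\zeta_i,\zeta_{i+1},\dots$$
Put $i(u)=1+\#\{i:\nu(t_i)\le u\}$ and $Z_{s,u}=9\cdot2^{-N_{i(u)}}$.

For (a), condition on $\operatorname{top}(u)=p$. The $i$-th entry of the sequence defining $N_{i(u)}$ is $\xi_i$ if cell $i$ exists and $t_i<p$. Otherwise it is $\zeta_i$. For $t<p$, the event $\operatorname{top}(u)=p$ is determined by $U_t$ and implies $\nu(t)<\infty$. By $(*)$, each entry is therefore fair given the preceding entries. Hence $N_{i(u)}$ has the distribution of $N$.

For (b), note that $i(u)=i$ throughout cell $i$. By repeated use of $(*)$, the probability that cell $i$ exists and $(\xi_1,\dots,\xi_{i-1})=\gamma$ is at most $2^{-(i-1)}$. It is zero if $\gamma$ contains two or more 1s. So the expected contribution of cell $i$ is at most $\mathbb E[Z\,\mathbf 1[N\ge i]]$. Summing over $i$ gives $\mathbb E[NZ]=8/3$. ∎

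### 4.3 Bounding the held weight

Define $y(m)=\frac12(m-\frac12)^+$ on $[0,1]$, and put $g(b)=(1-q)q^b\,y(q^b)$ for integers $b\ge0$. The function $g$ is nonincreasing. We need two elementary estimates.

First, every nondecreasing $F:(0,1]\to[0,1]$ satisfies the Riemann sum bound
$$\sum_{j\ge0}(q^j-q^{j+1})F(q^j)\le\int_0^1F+(1-q). \tag{4}$$
In particular, $\sum_bg(b)\le\frac1{16}+(1-q)$.

Second, for $m\in[0,1]$ and $y=y(m)$, with $0\ln0=0$,
$$m\,(1-y+y\ln y+\Delta y)\le\tfrac12. \tag{5}$$
This is clear for $m\le1/2$. Otherwise $m=(1+4y)/2$ with $0<y\le1/4$, and (5) is equivalent to
$$\ln y+\frac4{1+4y}\le1-\Delta .$$
The left side has derivative $(1-4y)^2/(y(1+4y)^2)\ge0$. It is thus at most its value at $y=1/4$, which is $2-2\ln2<0.62<1-\Delta$.

Now, for each pair $(s,u)$ with $u\in I_s$, use
$$(1-q)q^{u-s}\le Z_{s,u}\,g(b(u))+\big((1-q)q^{u-s}-Z_{s,u}\,g(b(u))\big)^+. \tag{6}$$

*First terms of (6), for fixed $s$.* In cell $i$ we have $\operatorname{top}(u)\le t_i$, so $g(b(u))\le g(u-t_i)$. By Lemma 6(b), the expected sum over $u\in I_s$ is at most
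$$\tfrac83\sum_bg(b)\le\tfrac16+\tfrac83(1-q).$$

*Second terms of (6), for fixed $u$.* Condition on $b(u)=b$, and put $m=q^b$ and $y=y(m)$. If $u\in I_s$, then $u-s=b+j$ for some $j\ge0$. By Lemma 6(a) and (4), the expected sum over $s$ is at most
$$m\,\mathbb E\sum_{j\ge0}(1-q)(q^j-yZ)^+\le m\,\mathbb E\int_0^1\Big(1-\frac{yZ}{z}\Big)^+dz+(1-q).$$
For all $a\ge0$ we have $\int_0^1(1-a/z)^+dz\le1-a+a\ln a$. Equality holds for $a\le1$, and for $a>1$ the left side is zero while the right side is positive. By (3) and (5), the expected sum is therefore at most
$$m(1-y+y\ln y+\Delta y)+(1-q)\le\tfrac12+(1-q).$$

Summing property 3 over $u$ and applying these two bounds yields
$$\frac1c\Big(T+1-\frac q{1-q}\Big)\le(T+1)\Big(\frac23+\frac{11}3(1-q)\Big).$$
Let $T\to\infty$ and then $q\to1$. This gives $c\ge3/2$ and completes the proof of Theorem 1. ∎

## 5. The lower bound in Theorem 3

Let $k$ be large. Choose $P=2^d$ with $\ln k\le P<2\ln k$, and set
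$$L=\lceil2Pk/3\rceil,\qquad\Lambda=\ln k-4\ln\ln k,\qquad\eta=\Lambda/L .$$

**The input.** First present pairwise nonadjacent *test vertices* $x_{i,a}$, for $0\le i<d$ and $0\le a<2^{i+1}$. Each has weight $P^{-2}$, so their total weight is below $2/P$. Define
$$Q_t=\{x_{i,a}:(t+a)\bmod2^{i+1}<2^i\}.$$
Every $Q_t$ has $P-1$ elements.

Then present a clique $z_0,\dots,z_{L-1}$. The vertex $z_t$ has weight $e^{\eta t}$ and is adjacent to exactly those test vertices that lie outside $Q_t$. The set $\{z_t\}\cup Q_t$ is independent and has weight $W_t=e^{\eta t}+(P-1)/P^2$.

In this section, $S_t$ denotes the set held after $z_t$ arrives. Define the *loss*
$$\ell_t=e^{-\eta t}\big(W_t-w(S_t)\big).$$
We bound the average loss from below in every execution with budget $k$.

**The cost of moving.** Charge $2^{i-1}$ for each change of $x_{i,a}$. The total charge in an execution is at most $k\sum_{i<d}4^i<kP^2/3$.

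For fixed $i$, the sets $Q_t$ and $Q_{t+g}$ differ in exactly $2\operatorname{dist}(g,2^{i+1}\mathbb Z)$ of the vertices $x_{i,a}$. For an integer $0\le g\le P$, passing from $Q_t$ to $Q_{t+g}$ by any route therefore costs at least
$$\sum_{i<d}2^i\operatorname{dist}(g,2^{i+1}\mathbb Z)=g(P-g). \tag{7}$$
This identity is a finite form of Archimedes' decomposition of a parabola into triangles. It follows by induction on $d$, the case $d=0$ being trivial. Both sides are invariant under $g\mapsto P-g$, and for $g\le P/2$ the left side equals $g(P/2-g)+(P/2)g$.

**The loss from not moving.** Call $t$ *good* if $S_t=\{z_s\}\cup Q_s$ for some $s\le t$. Let $p(t)$ be the largest such $s$ over all good times up to $t$, with $p(t)=-\infty$ if there are none.

If $t$ is good, then $\ell_t\ge1-e^{-\eta(t-p(t))}$. If $t$ is not good, then $S_t$ either has no clique vertex, or contains some $z_s$ and misses a vertex of $Q_s$. In both cases $W_t-w(S_t)\ge P^{-2}$, so
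$$\ell_t\ge P^{-2}e^{-\Lambda}\ge\frac{(\ln k)^2}{4k}\ge\frac{3\Lambda}{2k}\ge\eta P .$$
Using $1-e^{-x}\ge x(1-x)$, we conclude that for every $t$,
$$\ell_t\ge(1-\eta P)\,\eta\,\min\{P,\,t-p(t)\}. \tag{8}$$

**Combining the two.** Let $s_1<\dots<s_m$ be the finite values taken by $p$. Put $s_0=0$, $s_{m+1}=L$ and $g_j=s_{j+1}-s_j$.

The held set of test vertices passes through $Q_{s_1},\dots,Q_{s_m}$ in this order. Apply (7) to the interior gaps, and $g(P-g)\le P^2/4$ to the end gaps. This gives
$$\sum_{j=0}^mg_j(P-g_j)^+\le\frac{kP^2}3+\frac{P^2}2\le\frac{PL}2+\frac{P^2}2 .$$

For $s_j\le t<s_{j+1}$ we have $p(t)\le s_j$. Also, every integer $g\ge0$ satisfies
$$2\sum_{b=0}^{g-1}\min\{P,b\}\ge(P-1)g-g(P-g)^+,$$
with equality when $g\le P$. Summing over the gaps,
$$\sum_{t<L}\min\{P,t-p(t)\}\ge\frac12\Big((P-1)L-\frac{PL}2-\frac{P^2}2\Big)=\frac{PL}4\Big(1-\frac2P-\frac PL\Big).$$
Together with (8), this shows that every execution satisfies
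$$\frac1L\sum_{t<L}\ell_t\ge\frac{\eta P}4\big(1-O(1/P)\big)=\frac{3\Lambda}{8k}\big(1-O(1/\ln k)\big). \tag{9}$$

Suppose an algorithm with budget $k$ is $c$-competitive on unweighted graphs. Since $e^{-\eta t}W_t\le1+1/P$, the algorithm of Lemma 4 satisfies
$$\mathbb E\,\ell_t\le(1-1/c)(1+1/P)+\varepsilon\quad\text{for every }t.$$
Comparing with (9) and letting $\varepsilon\to0$,
$$c-1\ge1-\frac1c\ge\frac{3\ln k}{8k}-O\Big(\frac{\ln\ln k}k\Big).$$

**Set packing.** For each $\varepsilon$, the argument uses only one finite unweighted graph and its prefixes. Represent each vertex by the set consisting of itself and its incident edges in that graph. Two such sets intersect exactly when the vertices are adjacent, so the lower bound holds for online set packing. The algorithm of Section 3.3 applies to set packing unchanged. This completes the proof of Theorem 3. ∎
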